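\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\Sm}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Commutators Between Two Weighted Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B35, 46E35, 47B47}
\keywords{Commutators, Riesz Transforms, Weights, Paraproducts, Capacity}

\begin{abstract}
Let $1<p<\infty$ and $\mu,\lambda\in A_p$. For all real $s$ and $t$, we characterize the distributions $b$ whose commutators with the Riesz transforms map $\dot W^{s,p}(\mu)$ into $\dot W^{t,p}(\lambda)$. The case $s=t=0$ is the theorem of Bloom and of Holmes, Lacey and Wick. In general the answer involves capacities, and no Riesz transform can be omitted. We deduce this from an equivalence between commutators and paraproducts for general pairs of spaces normed by wavelet coefficients.
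\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Coifman, Rochberg and Weiss \cite{CRW} showed that the commutators $[b,R_i]h=bR_ih-R_i(bh)$ with the Riesz transforms are bounded on $L^p(\R^n)$ exactly when $b\in BMO$. The two-weight form of this theorem is due to Bloom \cite{Bloom} on the line, and to Holmes, Lacey and Wick \cite[Theorem 1.2]{HLW} in all dimensions. For $1<p<\infty$, $\mu,\lambda\in A_p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$, it reads
\begin{equation}\label{e:HLW}
\sum_{i=1}^n\|[b,R_i]:L^p(\mu)\to L^p(\lambda)\|\approx\|b\|_{BMO(\nu)}:=\sup_Q\frac1{\nu(Q)}\int_Q|b-\langle b\rangle_Q|\,dx .
\end{equation}

Quantitative upper bounds followed in \cite{LOR1}. The lower bound holds for a single non-degenerate operator \cite{LOR2,Hyt}, and the two exponents may differ \cite{HOS,HLS}. There are also versions for matrix weights \cite{IPT,LLSW} and for iterated commutators with complex symbols \cite{LL}. These results all concern Lebesgue spaces.

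Our aim is to extend \eqref{e:HLW}, as a two-sided estimate, to the whole scale of weighted Sobolev spaces. Let $\Sz$ consist of the Schwartz functions whose spectrum is a compact subset of $\R^n\setminus\{0\}$. For $h\in\Sz$, put $\|h\|_{\dot W^{s,p}(\mu)}=\||D|^sh\|_{L^p(\mu)}$. For a tempered distribution $b$, the commutator is given by the symmetric bilinear form
\[
\Lambda_i(h,g):=\langle[b,R_i]h,g\rangle=\langle b,\,gR_ih+hR_ig\rangle,\qquad h,g\in\Sz .
\]
Its norm from $\dot W^{s,p}(\mu)$ to $\dot W^{t,p}(\lambda)$ means the norm of this form on $\dot W^{s,p}(\mu)\times\dot W^{-t,p'}(\lambda')$, where $\lambda'=\lambda^{1-p'}$.

From now on cubes are dyadic. A cube $Q$ has side $\ell(Q)$ and lower corner $x_Q$, and for a function $\varphi$ we write $\varphi_Q(x)=\varphi((x-x_Q)/\ell(Q))$. Let $\psi$ be the vector of the $2^n-1$ real tensor product Meyer wavelets \cite{Meyer}, and set $\widehat h(Q)=|Q|^{-1}\langle h,\psi_Q\rangle$. Fix a real, even Schwartz function $\phi$ whose Fourier transform has compact support and equals $1$ near the origin. Put $\phi^{(r)}=r^{-n}\phi(\cdot/r)$. We measure the symbol by
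\[
\beta_Q:=|\widehat b(Q)|,\qquad \gamma_Q:=\frac{\ell(Q)}{|Q|}\int_Q|\nabla\phi^{(\ell(Q))}*b|\,dx ,
\]
except that for $n=1$ we set $\gamma_Q:=\beta_Q$.

For $0\le s<n$, let $I_s=|D|^{-s}$ be the Riesz potential. The weighted capacity is
\[
\capa(\Omega):=\inf\{\|f\|_{L^p(\mu)}^p:\ f\ge0,\ I_sf\ge1\text{ on }\Omega\}.
\]
Thus $\capa(\Omega)=\mu(\Omega)$ for $s=0$. For $s\ge n$ we set $\capa\equiv0$. If $s\geq0$, let $\mathcal C\in[0,\infty]$ be the best constant in
\[
\Big\|\Big(\sum_{Q\subset\Omega}\beta_Q^2\,\ell(Q)^{-2t}\one_Q\Big)^{1/2}\Big\|_{L^p(\lambda)}\le\mathcal C\,\capa(\Omega)^{1/p},
\]
where $\Omega$ ranges over unions of cubes. If $s<0$, put $\mathcal C=0$. Define $\mathcal C^*$ in the same way, with $(-t,-s,p',\lambda',\mu')$ in place of $(s,t,p,\mu,\lambda)$. Finally, let
\[
\mathcal G:=\sup_Q\ \ell(Q)^{s-t}\,\gamma_Q\,\frac{|Q|}{\nu(Q)} .
\]

\begin{thm}\label{T:Sobolev}
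Let $1<p<\infty$, $\mu,\lambda\in A_p$ and $s,t\in\R$. For every tempered distribution $b$ on $\R^n$,
\[
\sum_{i=1}^n\|[b,R_i]:\dot W^{s,p}(\mu)\to\dot W^{t,p}(\lambda)\|\approx\mathcal C+\mathcal C^*+\mathcal G .
\]
The constants depend only on $n,p,s,t,[\mu]_{A_p}$ and $[\lambda]_{A_p}$.
\end{thm}

For $s=t=0$ and $n\ge2$, the right side is comparable to $\|b\|_{BMO(\nu)}$; see Section \ref{ss:Bloom}.

Theorem \ref{T:Sobolev} comes from a statement that involves no $A_p$ condition and no exponents. Fix an integer $L\ge n+1$. For cubes $P,Q$ and a non-negative sequence $a=(a_Q)$, put
\[
\delta(P,Q):=\frac{\max(\ell(P),\ell(Q))+|x_P-x_Q|}{\min(\ell(P),\ell(Q))},\qquad a^*_Q:=\sup_P\delta(P,Q)^{-L}a_P .
\]
Consider a functional $\|\cdot\|_X$ on such sequences, with values in $[0,\infty]$. We call it \emph{$L$-admissible} if it is monotone, positively homogeneous, finite and non-zero on each unit coordinate sequence, and satisfies $\|a^*\|_X\le L\|a\|_X$. For a function $h$, we write $\|h\|_X$ for the norm of $(|\widehat h(Q)|)$.

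Let $E_Qh=(\phi^{(\ell(Q))}*h)(x_Q)$, and define the paraproducts
\[
\Pi_bh:=\sum_Q(E_Qh)\,\widehat b(Q)\cdot\psi_Q,\qquad\Gamma_bh:=\sum_Q\gamma_Q\,\widehat h(Q)\cdot\psi_Q .
\]
Write $\|T\|_{X\times Z}$ for the best constant in $|\langle Th,g\rangle|\le C\|h\|_X\|g\|_Z$, $h,g\in\Sz$.

\begin{thm}\label{T:General}
Let $X$ and $Z$ be $L$-admissible. For every tempered distribution $b$,
\[
\sum_{i=1}^n\|[b,R_i]\|_{X\times Z}\approx\|\Pi_b\|_{X\times Z}+\|\Pi_b^*\|_{X\times Z}+\|\Gamma_b\|_{X\times Z},
\]
with constants depending only on $n$ and $L$.
\end{thm}

The two spaces need not be related. Each may be a Besov or Triebel--Lizorkin space, with arbitrary indices, over an arbitrary doubling measure. This includes weighted Hardy spaces with $A_\infty$ weights. We evaluate the three norms on the right only in the setting of Theorem \ref{T:Sobolev}. Target spaces that are not normed by duality, such as $H^q$ with $q<1$, are not treated.

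When $s=t=0$, one Riesz transform detects the symbol, and single cubes suffice as test sets. Neither simplification survives in general.

\begin{prop}\label{P:Sharp}
Let $n\ge2$, $p=2$, $\mu=\lambda=1$, $s=\frac12$ and $t=0$. Let $b(x)=b_0(x_n)$ with $0\ne b_0\in L^2(\R)$. Then $[b,R_i]:\dot W^{1/2,2}\to L^2$ is bounded for $i<n$ and unbounded for $i=n$. Moreover $\mathcal C^*+\mathcal G<\infty$, and the inequality defining $\mathcal C$ holds uniformly when $\Omega$ is a single cube.
\end{prop}

Without weights, Hankel operators and Riesz commutators on parts of the Besov--Sobolev scale were characterized by Janson, Peetre and Semmes \cite{JPS} and by Youssfi \cite{You}. The delicate range is $t<0<s$, where two capacities compete. The closest results we know there are those of Maz'ya and Verbitsky \cite{MV}, on multiplication from $\dot W^{1,2}$ to $\dot W^{-1,2}$, and of Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW}, on Hankel forms on the Dirichlet space of the disc.

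Our upper bound is a paraproduct expansion, as in \cite{HLW}, carried out with the almost diagonal estimates of Frazier and Jawerth \cite{FJ}. For the lower bound one must rule out cancellation between $\Pi_b$ and $\Pi_b^*$. We sort the cubes by the running maximum of the test function. Random signs, used for commutators in \cite{Hyt}, then isolate pairs of widely separated levels. A discrete form of an identity of Az\'ema and Yor \cite{AY} shows that each level leaves a definite trace at finer scales. The proof ends by absorbing a small multiple of the unknown norm, as does that of \cite{ARSW}.

Section \ref{s:Back} fixes notation and records standard estimates. Section \ref{s:Para} concerns paraproducts. In Section \ref{s:Equiv} we compute their norms on Sobolev spaces, which reduces Theorem \ref{T:Sobolev} to Theorem \ref{T:General}. The latter theorem and Proposition \ref{P:Sharp} are proved in Section \ref{s:Comm}.

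\section{Notation and Background}\label{s:Back}

Implied constants depend on $n$, $L$ and fixed auxiliary functions. In statements about Sobolev spaces they may also depend on $p,s,t$ and the $A_p$ characteristics. Pairings and dot products are bilinear. The symbol of $R_i$ is $-\mathrm i\xi_i/|\xi|$, so $\sum_iR_i^2=-I$.

\subsection{Cubes and Sequences}
Put $\rho_Q(x)=1+|x-x_Q|/\ell(Q)$. If $\ell(P)\ge\ell(Q)$, then $\delta(P,Q)=\rho_P(x_Q)\ell(P)/\ell(Q)$. Direct computation gives
\[
\delta(P,I)\le\delta(P,Q)\delta(Q,I),\qquad\sum_P\delta(P,Q)^{-n-1}\lesssim1 .
\]
An \emph{envelope} is a sequence $a=u^*$, with $u\neq0$ finitely supported. It is positive and summable, and $a_P\le\delta(P,Q)^La_Q$.

Sequences are multiplied termwise. For $u\ge0$ put
\[
\Sm(u):=\sum_Q|Q|u_Q,\qquad\widetilde u_Q:=\sum_P\delta(P,Q)^{-12L}u_P .
\]
Exchanging the sums shows that
\begin{equation}\label{e:tilde}
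\Sm(\widetilde uv)\lesssim\Sm(uv)\qquad\text{if } v_P\lesssim\delta(P,Q)^{4L}v_Q\text{ for all }P,Q.
\end{equation}

Write $\bN$ for the left side of Theorem \ref{T:General}, and $\bP,\bP^*,\bG$ for the three terms on the right. Admissible norms see only the moduli of coefficients. Hence $\bP$ and $\bG$ are the best constants in
\[
\Sm(\beta\,|Eh|\,c)\le\bP\|h\|_X\|c\|_Z,\qquad\Sm(\gamma ac)\le\bG\|a\|_X\|c\|_Z .
\]
By Fatou's lemma it suffices to test these on finite wavelet sums and finitely supported sequences. They then hold for all $h\in L^2$ and all sequences of finite norm. Exchanging $X$ and $Z$ preserves $\bN$ and $\bG$, and exchanges $\bP$ with $\bP^*$.

\subsection{Molecules}
A \emph{molecule} is a smooth function $m$ whose moments of order less than $2L$ vanish, and which satisfies $|\partial^\alpha m(x)|\le(1+|x|)^{-5L}$ for $|\alpha|\le2L$. A subset of $\Sz$ is \emph{bounded} if it is bounded in the Schwartz class and its spectra lie in one compact set avoiding the origin. Such a set consists of bounded multiples of molecules.

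\begin{lm}\label{L:mol}
Let $a$ be an envelope, and let $h=\sum_Pu_P(m^P)_P$, where $|u|\le a$ and each $m^P$ is a molecule. Then
\[
|\widehat h(Q)|\lesssim a_Q,\qquad E_Qh=\sum_{\ell(P)\ge\ell(Q)}u_P(m^P)_P(x_Q)+O(a_Q).
\]
\end{lm}

\begin{proof}
All moments of $\psi$ vanish, as do all moments of $\phi$ of positive order. In each pairing, apply Taylor's formula with remainder of order $2L$ to the function attached to the larger cube. For a molecule $m$ this gives
\[
|\widehat{m_P}(Q)|+|E_Qm_P-\one_{\{\ell(P)\ge\ell(Q)\}}m_P(x_Q)|\lesssim\delta(P,Q)^{-2L}.
\]
Multiply by $a_P\le\delta(P,Q)^La_Q$ and sum over $P$.
\end{proof}

\subsection{Testing the Symbol}

\begin{lm}\label{L:test}
For $\varphi$ in a bounded subset of $\Sz$, we have $|\langle b,\varphi_Q\rangle|\lesssim|Q|\tb_Q$. If $n\ge2$, and $\varphi$ lies in a bounded set of Schwartz functions with mean zero and spectra in a fixed ball, then $|\langle b,\varphi_Q\rangle|\lesssim|Q|\tg_Q$.
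\end{lm}

\begin{proof}
In the first case the wavelet expansion of $\varphi_Q$ converges in the Schwartz class, and its coefficients decay faster than any power of $\delta(P,Q)$. In the second case, Taylor's formula for the Fourier transform gives $\varphi=\operatorname{div}\Phi$, with $\Phi$ in a bounded set of Schwartz functions. Fix a power of two $r$ so small that $\phi^{(r)}*\varphi=\varphi$. Then
\[
\langle b,\varphi_Q\rangle=-\ell(Q)\int\Phi_Q\cdot(\nabla\phi^{(r\ell(Q))}*b)\,dx,
\]
and we split the integral over cubes of side $r\ell(Q)$.
\end{proof}

In particular $\beta\lesssim\tg$ in every dimension. So \eqref{e:tilde} gives, first for envelopes and then for all sequences,
\begin{equation}\label{e:diag}
\Sm(\tb ac)+\Sm(\tg ac)\lesssim\bG\|a\|_X\|c\|_Z .
\end{equation}

\subsection{$A_p$ Weights and Sobolev Norms}\label{ss:Ap}
Let $M$ be the Hardy--Littlewood maximal operator. For $\mu\in A_p$ put
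\[
\|a\|_{s,p,\mu}:=\Big\|\Big(\sum_Qa_Q^2\,\ell(Q)^{-2s}\one_Q\Big)^{1/2}\Big\|_{L^p(\mu)} .
\]
This norm is admissible for large $L$. Indeed, if $x\in Q$ and $\ell(Q)=2^{-k}$, then
\[
a^*_Q\lesssim\sum_l2^{-(L-n)|k-l|}M\Big(\sum_{\ell(P)=2^{-l}}a_P\one_P\Big)(x),
\]
and $M$ is bounded on $L^p(\mu;\ell^2)$ \cite{AJ}. For a doubling measure and other indices, one applies the maximal operator of that measure to a small power of $a$.

The Meyer wavelets form an unconditional basis of $L^p(\mu)$, and $\|h\|_{L^p(\mu)}\approx\|h\|_{0,p,\mu}$ \cite{GM}. In particular $\Sz$ is dense in $L^p(\mu)$. Lemma \ref{L:mol}, applied with $|D|^{\pm s}\psi$, gives $\|h\|_{\dot W^{s,p}(\mu)}\approx\|h\|_{s,p,\mu}$ on $\Sz$. The duality of $L^p(\lambda)$ and $L^{p'}(\lambda')$ gives
\begin{equation}\label{e:dual}
\|u\|_{t,p,\lambda}\approx\sup\{\Sm(uc):\|c\|_{-t,p',\lambda'}\le1\}.
\end{equation}
We also use the $A_\infty$ property of $A_p$ weights, the growth bound $\mu(B(0,r))=o(r^{np})$ as $r\to\infty$, and the following estimate from \cite[Section 2]{HLW}:
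\begin{equation}\label{e:nu}
\mu(Q)^{1/p}\lambda'(Q)^{1/p'}\approx\nu(Q).
\end{equation}

\section{Inequalities for Paraproduct Operators}\label{s:Para}

\subsection{Partial Sums and Their Running Maximum}
Let $a$ be an envelope, and let $h\in L^2$ be real with $|\widehat h|\le a$. Put
\[
\sigma_Q:=\Big(\sum_{I\supseteq Q}a_I^2\Big)^{1/2},\qquad\tau_Q:=\sum_{I\supseteq Q}\frac{\ell(Q)}{\ell(I)}a_I .
\]
By Young's inequality, $a_Q^2\le\tau_Q^2\le\sum_{I\supseteq Q}\tau_I^2\lesssim\sigma_Q^2$. For $k\in\mathbb Z$ define
\begin{gather*}
h_k(x):=\sum_{\ell(P)\ge2^{-k}}\widehat h(P)\cdot\psi_P(x),\qquad v_k(x):=\Big(\sum_{\ell(P)\ge2^{-k}}a_P^2\,\rho_P(x)^{-4L}\Big)^{1/2},\\
w_k(x):=\max\Big(v_k(x),\ \sup_{l\le k}h_l(x)\Big).
\end{gather*}
The functions $w_k$ increase with $k$, and they tend to $0$ as $k\to-\infty$. If $\ell(Q)=2^{-k}$, we write $w_Q:=w_k(x_Q)$. On $Q$ we have $v_k\approx\sigma_Q$, so that $a\le\sigma\lesssim w$. By Lemma \ref{L:mol},
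\begin{equation}\label{e:Eh}
E_Qh=h_k(x_Q)+O(a_Q),\qquad\text{and hence}\qquad E_Qh\le Cw_Q .
\end{equation}

\begin{lm}\label{L:w}
Let $F_k$ be $h_k$ or $w_k$. If $\ell(Q)=2^{-k}$, $x\in Q$ and $y\in\R^n$, then
\begin{equation}\label{e:Lip}
|F_k(x)-F_{k-1}(x)|\lesssim a_Q,\qquad|F_k(y)-F_k(x)|\lesssim\rho_Q(y)^{L+1}\tau_Q .
\end{equation}
Both $W=w$ and $W=\sigma$ satisfy
\begin{equation}\label{e:W}
W_Q\lesssim\begin{cases}\delta(P,Q)^{L+1}W_P,&\ell(P)\ge\ell(Q),\\ \rho_Q(x_P)^{L+1}W_P,&\ell(P)\le\ell(Q).\end{cases}
\end{equation}
Finally, $|E_Ph-E_Qh|\lesssim\delta(P,Q)^{2L+2}\sigma_Q$ for all $P,Q$.
\end{lm}

\begin{proof}
For any cube $I$ and any point $z$,
\[
\sum_{\ell(P)=\ell(I)}a_P\,\rho_P(z)^{-2L}\lesssim a_I\,\rho_I(z)^L .
\]
Taking $I=Q$ gives the first bound in \eqref{e:Lip} for $h_k$ and $v_k$. Next, $|\nabla\psi_P|+|\nabla\rho_P^{-2L}|\lesssim\ell(P)^{-1}\rho_P^{-2L}$. Integrate along the segment from $x$ to $y$ and sum over $I\supseteq Q$. This gives the second bound for all $h_l$ and $v_l$ with $l\le k$. Both bounds pass to the maximum $w_k$.

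Let $\ell(P)=2^{-l}\ge\ell(Q)=2^{-k}$. Summing \eqref{e:Lip} over the intermediate generations gives
\[
|F_k(x_Q)-F_l(x_P)|\lesssim\sum_{I\supseteq Q,\ \ell(I)<\ell(P)}a_I+\rho_P(x_Q)^{L+1}\tau_P\lesssim\delta(P,Q)^{L+1}\sigma_P .
\]
With $F=w$ this proves the first line of \eqref{e:W}. If instead $\ell(P)\le\ell(Q)$, apply \eqref{e:Lip} on the ancestor of $P$ of side $\ell(Q)$. It gives
\[
w_Q\le w_k(x_P)+C\rho_Q(x_P)^{L+1}\sigma_P\lesssim\rho_Q(x_P)^{L+1}w_P .
\]
For $h=0$ we have $w\approx\sigma$, so \eqref{e:W} also holds for $\sigma$. The last assertion follows from the estimate for $F=h$, together with \eqref{e:Eh} and \eqref{e:W}.
\end{proof}

\subsection{A Stronger Form of the Paraproduct Bound}
Fix a real function $\chi\in\Sz$ with $\chi\ge1$ on $[0,1]^n$. Throughout, the letter $\ep$ denotes independent random signs.

\begin{lm}\label{L:para}
Let $a,c$ be envelopes, and let $h\in L^2$ satisfy $|\widehat h|\lesssim a$. Then
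\[
\Sm\big(\tb c\,(|Eh|+\sigma)\big)\lesssim(\bP+\bG)\|a\|_X\|c\|_Z .
\]
\end{lm}

\begin{proof}
We may assume that $h$ is real. By Lemma \ref{L:w} and \eqref{e:tilde}, we can replace $\tb$ by $\beta$. The term with $Eh$ is then bounded by the definition of $\bP$. For a finite set of cubes $\mathcal A$, let $f=\sum_{P\in\mathcal A}\ep_Pa_P\chi_P$. Lemma \ref{L:mol} and Khintchine's inequality give $\|f\|_X\lesssim\|a\|_X$ and
\[
\Big(\sum_{P\in\mathcal A,\ P\supseteq Q}a_P^2\Big)^{1/2}\lesssim\E|E_Qf|+a_Q .
\]
Multiply by $|Q|\beta_Qc_Q$, sum, use \eqref{e:diag}, and let $\mathcal A$ increase.
\end{proof}

\section{Equivalences for the Conditions on the Symbol}\label{s:Equiv}

In this section $X$, $Y$ and $Z$ are the norms of Section \ref{ss:Ap} with parameters $(s,p,\mu)$, $(t,p,\lambda)$ and $(-t,p',\lambda')$. By \eqref{e:dual}, $\bP$ is comparable to the best constant in $\|\beta\,|Eh|\|_Y\le C\|h\|_X$.

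\subsection{The Capacitary Conditions}
Theorem \ref{T:Sobolev} follows from Theorem \ref{T:General} and the next result.

\begin{prop}\label{P:equiv}
We have $\bP+\bG\approx\mathcal C+\mathcal G$ and $\bP^*+\bG\approx\mathcal C^*+\mathcal G$.
\end{prop}

\begin{proof}
Testing on one cube and using \eqref{e:nu} gives $\mathcal G\lesssim\bG$. Conversely, since $\nu=\mu^{1/p}(\lambda')^{1/p'}$, H\"older's inequality gives
\[
\Sm(\gamma ac)\le\mathcal G\int\sum_Q\ell(Q)^{-s}a_Q\,\ell(Q)^tc_Q\,\one_Q\,d\nu\le\mathcal G\|a\|_X\|c\|_Z .
\]
So $\bG\approx\mathcal G$. By symmetry it remains to compare $\bP$ with $\mathcal C$.

\smallskip\noindent\emph{The case $s<0$.} Let $h$ be a finite wavelet sum and $a=|\widehat h|^*$. Then $|E_Qh|\lesssim\sum_{i\ge0}a_{Q^{(i)}}$, where $Q^{(i)}$ is the $i$th ancestor of $Q$. The sequence $(a_{Q^{(i)}})_Q$ has norm $2^{is}\|a\|_X$. Hence $\bP\lesssim\bG$ by \eqref{e:diag}.

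\smallskip\noindent\emph{The case $s\ge n$.} As $r\to\infty$, we have $\|\chi(\cdot/r)\|_X\lesssim r^{-s}\mu(B(0,r))^{1/p}\to0$, while $E_Q\chi(\cdot/r)\to\chi(0)\ge1$. Thus $\bP$ and $\mathcal C$ both vanish if $\beta\equiv0$, and both are infinite otherwise.

\smallskip\noindent\emph{The case $0\le s<n$: necessity.} Let $\phi^+\ge0$ be a Schwartz function of integral one, positive on $[0,1]^n$, with spectrum in the unit ball. Put $E_Q^+h=|Q|^{-1}\langle h,\phi^+_Q\rangle$. Wavelets on cubes smaller than $Q$ do not contribute to $E_Q^+h$. So \eqref{e:Eh} and \eqref{e:Lip} give $|E_Q^+h-E_Qh|\lesssim\sigma_Q$. By Lemma \ref{L:para} and Fatou's lemma,
\begin{equation}\label{e:plus}
\big\|\beta\,|E^+I_sf|\big\|_Y\lesssim(\bP+\bG)\|f\|_{L^p(\mu)},\qquad f\in\Sz .
\end{equation}
Here $E_Q^+I_sf=\int fk$, where $k=|Q|^{-1}I_s\phi_Q^+$ is non-negative and tends to zero at infinity.

Suppose that $\bP+\bG<\infty$ and $\beta_Q\ne0$. By \eqref{e:plus}, $k$ differs by a polynomial from some $k'\in L^{p'}(\mu')$. The averages of $|k|$ and $|k'|$ over $B(0,r)$ tend to zero as $r\to\infty$, so the polynomial vanishes. Therefore \eqref{e:plus} extends to all $f\in L^p(\mu)$. If $f\ge0$ and $I_sf\ge1$ on $\Omega$, then $E_Q^+I_sf\gtrsim1$ for every $Q\subset\Omega$. Hence $\mathcal C\lesssim\bP+\bG$.

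\smallskip\noindent\emph{The case $0\le s<n$: sufficiency.} Let $h=I_sf$ with $0\ne f\in\Sz$. Put
\[
V_Q=\sum_{P\supseteq Q}\ell(P)^s\langle|f|\rangle_{3P}\quad(s>0),\qquad V_Q=\sup_{P\supseteq Q}\langle|f|\rangle_{3P}\quad(s=0).
\]
Then $|E_Qh|\lesssim V_Q$; for $s>0$ this follows from $|I_s\phi(x)|\lesssim(1+|x|)^{s-n}$. The sequence $V$ is bounded and tends to zero along ancestors. From parent to child it increases by a factor of at most $1+2^n$.

For a large constant $A$, let $\mathcal F_j$ consist of the maximal cubes with $V_Q\ge A^j$. Let $\Omega_j$ be their union, and let $\mathcal H_j=\{Q:A^j\le V_Q<A^{j+1}\}$. For $Q\in\mathcal F_j$ we have $|Q\cap\Omega_{j+1}|\lesssim A^{-1}|Q|$. When $s=0$ this is the weak type inequality for $M$. When $s>0$ it follows from Chebyshev's inequality and
\[
\sum_{P\subset Q}\ell(P)^s\langle|f|\rangle_{3P}|P|\lesssim\ell(Q)^s\langle|f|\rangle_{3Q}|Q|\lesssim A^j|Q| .
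\]
Fix $A$ so large that $\Omega_{j+1}$ carries at most half of the $\mu$-measure and half of the $\lambda$-measure of each $Q\in\mathcal F_j$.

We need a capacitary strong type inequality (compare \cite[Chapter 7]{AH}):
\begin{equation}\label{e:CSI}
\sum_jA^{jp}\capa(\Omega_j)\lesssim\|Mf\|_{L^p(\mu)}^p .
\end{equation}
For $s=0$ it holds because $\Omega_j\subset\{Mf\ge A^j\}$. For $s>0$, let $f_j=\sup_{P\in\mathcal H_j}\langle|f|\rangle_{3P}\one_P$. At $x\in\Omega_{j+1}$,
\[
I_sf_j(x)\gtrsim\sum_{x\in P\in\mathcal H_j}\ell(P)^s\langle|f|\rangle_{3P}\ge\frac{A^{j+1}}{1+2^n}-A^j\ge A^j .
\]
Also $f_j\le\one_{\Omega_j}Mf$, and $f_j$ is constant on each cube of $\mathcal F_{j+1}$. Hence
\[
A^{jp}\capa(\Omega_{j+1})\lesssim\int f_j^p\,d\mu\le2\int_{\Omega_j\setminus\Omega_{j+2}}(Mf)^p\,d\mu ,
\]
and \eqref{e:CSI} follows.

Now let $G_j=(\sum_{Q\in\mathcal H_j}\beta_Q^2\ell(Q)^{-2t}\one_Q)^{1/2}$. This function is also supported in $\Omega_j$ and constant on each cube of $\mathcal F_{j+1}$. So for $i\ge0$,
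\[
\int_{\Omega_{j+i}}G_j^p\,d\lambda\le2^{1-i}\int G_j^p\,d\lambda\le2^{1-i}\,\mathcal C^p\capa(\Omega_j).
\]
For fixed $i$, the sets $\Omega_{j+i}\setminus\Omega_{j+i+1}$ are disjoint. By \eqref{e:CSI},
\[
\|\beta V\|_Y\lesssim\sum_{i\ge0}\Big\|\sum_jA^jG_j\one_{\Omega_{j+i}\setminus\Omega_{j+i+1}}\Big\|_{L^p(\lambda)}\lesssim\mathcal C\|f\|_{L^p(\mu)} .
\]
Thus $\bP\lesssim\mathcal C$.
\end{proof}

\subsection{Comparison with Bloom's $BMO(\nu)$}\label{ss:Bloom}
Let $n\ge2$ and $s=t=0$. Fix $Q$ and put $r=\ell(Q)$. By Poincar\'e's inequality, the mean oscillation of $\phi^{(r)}*b$ on $3Q$ is $O(\mathcal G\langle\nu\rangle_Q)$. In the expansion
\[
b-\phi^{(r)}*b=\sum_P\widehat b(P)\cdot(\psi_P-\phi^{(r)}*\psi_P),
\]
only cubes with $\ell(P)\lesssim r$ occur. Consider the terms with $P\subset5Q$ and $\phi^{(r)}*\psi_P=0$. Their sum has $L^p(\lambda)$ norm $O(\mathcal C\mu(Q)^{1/p})$, hence $L^1(3Q)$ norm $O(\mathcal C\nu(Q))$ by \eqref{e:nu}. On $3Q$ the other terms add up to $O(\tb_Q)$. Moreover $\tb_Q\lesssim\mathcal G\langle\nu\rangle_Q$, because $\beta\lesssim\tg$ and $\nu\in A_2$.

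So $\|b\|_{BMO(\nu)}\lesssim\mathcal C+\mathcal G$, and Theorem \ref{T:Sobolev} contains the lower bound in \eqref{e:HLW}. The upper bound in \eqref{e:HLW} then shows that $\mathcal C+\mathcal C^*+\mathcal G\approx\|b\|_{BMO(\nu)}$.

\section{Two-Sided Inequalities for Commutators with the Riesz Transforms}\label{s:Comm}

We now prove Theorem \ref{T:General}. Both directions rest on one expansion.

\begin{lm}\label{L:pair}
Let $\varphi,\vartheta$ lie in a bounded subset of $\Sz$, and let $\ell(P)\ge\ell(Q)$. Then
\begin{multline*}
\Lambda_i(\varphi_P,\vartheta_Q)=R_i\varphi_P(x_Q)\,\langle b,\vartheta_Q\rangle+\varphi_P(x_Q)\,\langle b,R_i\vartheta_Q\rangle\\
+O\Big(|Q|\tb_Q\frac{\ell(Q)}{\ell(P)}\rho_P(x_Q)^{-12L}\Big)+O\big(|Q|\tg_Q\,\delta(P,Q)^{-12L}\big).
\end{multline*}
The two main terms are $O(|Q|\tb_Q\,\rho_P(x_Q)^{-12L})$.
\end{lm}

\begin{proof}
The last statement follows from Lemma \ref{L:test}. Put $r=\ell(Q)/\ell(P)$ and $z=(x_Q-x_P)/\ell(P)$, and rescale $Q$ to the unit cube. The error is the pairing of $b$ with two functions of the form $\Phi(y)(\Psi(z+ry)-\Psi(z))$, where $\Phi,\Psi$ lie in a bounded subset of $\Sz$. If $r$ is small, such a function is $r(1+|z|)^{-12L}$ times a member of a bounded subset of $\Sz$. Lemma \ref{L:test} then applies.

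If $r\approx1$, the main terms can be absorbed into the first error term. The function $\vartheta_QR_i\varphi_P+\varphi_PR_i\vartheta_Q$ has mean zero. After rescaling, its spectrum lies in a fixed ball and its Schwartz seminorms are $O(\delta(P,Q)^{-12L})$. For $n\ge2$ we use the second part of Lemma \ref{L:test}. For $n=1$, frequencies of opposite signs do not interact in this expression. Its spectrum therefore stays away from the origin, and the first part applies.
\end{proof}

\subsection{The Upper Bound}
It suffices to consider finite wavelet sums $h,g$. Let $a=|\widehat h|^*$ and $c=|\widehat g|^*$. Expand $h$ over cubes $P$ and $g$ over cubes $Q$. By Lemmas \ref{L:pair}, \ref{L:test} and \ref{L:mol}, the pairs with $\ell(P)\ge\ell(Q)$ contribute to $\Lambda_i(h,g)$ at most a constant times
\[
\Sm\big(\tb c\,(|Eh|+|ER_ih|+\tau)\big)+\Sm(\tg ac).
\]
We have $|\widehat{R_ih}|\lesssim a$ and $\tau\lesssim\sigma$. So Lemma \ref{L:para} and \eqref{e:diag} bound this by $C(\bP+\bG)\|h\|_X\|g\|_Z$. The remaining pairs are treated symmetrically. Hence $\bN\lesssim\bP+\bP^*+\bG$.

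\subsection{The Lower Bound for the Diagonal Term}\label{ss:G}
We show that $\bG\lesssim\bN$. Let $\mathcal V$ be the space of Schwartz functions $\Psi$ for which
\[\sum_Q\big|\big\langle b,(\Psi(\cdot-y))_Q\big\rangle\big|\,a_Qc_Q\le C_\Psi(1+|y|)^{10L}\,\bN\|a\|_X\|c\|_Z
\]
for all $y\in\R^n$ and all finitely supported $a,c$, with $C_\Psi$ depending only on $\Psi,n,L$. This space is stable under convolution with Schwartz functions.

It contains $gR_ih+hR_ig$ whenever $g,h\in\Sz$. To see this, evaluate $\Lambda_i$ on
\[
\sum_Q\ep_Qa_Q(h(\cdot-y))_Q\qquad\text{and}\qquad\sum_Q\ep_Q\zeta_Qc_Q(g(\cdot-y))_Q,
\]
with suitable unimodular $\zeta_Q$. Then take expectations and use Lemma \ref{L:mol}.

If $n=1$, then $\mathcal V$ contains $gh$ whenever the spectra of $g,h\in\Sz$ lie on the same half-line. The Fourier transform of $gh$ can be made equal to $1$ on either half of the spectrum of $\psi$. Convolving with $\psi$ gives $\psi\in\mathcal V$, as required.

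Let $n\ge2$ and $U,V\in\Sz$. Put $h=|D|U$, $g_1=\partial_2V$ and $g_2=-\partial_1V$. Then
\[
\sum_{i=1}^2(g_iR_ih+hR_ig_i)=\partial_1V\,\partial_2U-\partial_2V\,\partial_1U=:J(V,U).
\]
Choose Schwartz functions $\phi_1,\phi_2$ with compact spectra, such that the Fourier transform of $\phi_1\phi_2$ equals $1$ on the spectrum of $\phi$. For all large $A$, we obtain
\[
J(\phi_1e^{-\mathrm iAx_2},\phi_2e^{\mathrm iAx_2})=J(\phi_1,\phi_2)+\mathrm iA\,\partial_1(\phi_1\phi_2)\in\mathcal V .
\]
Subtract two such identities and convolve with $\phi$. This gives $\partial_1\phi\in\mathcal V$, and likewise for the other derivatives. Since
\[
\big|\big\langle b,(\nabla\phi(\cdot-y))_Q\big\rangle\big|=|Q|\,\ell(Q)\,\big|(\nabla\phi^{(\ell(Q))}*b)(x_Q+\ell(Q)y)\big|,
\]
integration over $y\in[0,1]^n$ gives $\bG\lesssim\bN$.

\subsection{Separating the Two Paraproducts}
Let $a,c$ be envelopes with $\|a\|_X=\|c\|_Z=1$. By \eqref{e:W}, there is $B=B(n,L)\ge2$ such that $\sigma$ grows by a factor of at most $B/2$ from parent to child. Let $K=B^\kappa$, with $\kappa$ a large integer. \emph{No implied constant below depends on $K$.}

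Let $W\gtrsim a$ be a sequence satisfying \eqref{e:W}. Define the level $j(P)$ by $B^{j(P)}\le W_P<B^{j(P)+1}$. Write $P\prec Q$ if $j(P)=j(Q)-\kappa$.

\begin{lm}\label{L:key}
Let $\varphi$ be $\chi$ or a component of $\psi$. Let $u$ be a real, finitely supported sequence with $|u|\lesssim a$, and put
\[
U_Q:=\sum_{P\prec Q,\ \ell(P)\ge\ell(Q)}u_P\,\varphi_P(x_Q).
\]
If $K$ is large enough, then with $\alpha=1/(2L+2)$,
\[
\Sm(\beta c|U|)\lesssim\bN+K^{-3}\bP^*+K^{-1-\alpha}\,\Sm(\beta cW).
\]
\end{lm}

\begin{proof}
If $P\prec Q$, then $W_Q\approx KW_P$. So \eqref{e:W} gives
\begin{equation}\label{e:sep}
\delta(P,Q)\gtrsim K^{2\alpha}\ \text{ if }\ell(P)\ge\ell(Q),\qquad\rho_Q(x_P)\gtrsim K^{2\alpha}\ \text{ if }\ell(P)\le\ell(Q).
\end{equation}

Define $U_Q^i$ like $U_Q$, with $R_i\varphi$ in place of $\varphi$. These numbers are real. So we can write
\[
(U_Q,U_Q^1,\dots,U_Q^n)=r_Q(e_0,e_1,\dots,e_n),
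\]
with $r_Q\ge|U_Q|$ and a real unit vector $e$ depending on $Q$. Choose a complex unit vector $z$ with $z\cdot\widehat b(Q)=\beta_Q$, and set
\[
\vartheta_i^Q:=(e_i-e_0R_i)(z\cdot\psi),\qquad1\le i\le n .
\]
These functions form a bounded subset of $\Sz$. Because $\sum_i(e_i+e_0R_i)(e_i-e_0R_i)=I$, we have
\begin{equation}\label{e:main}
\sum_{i=1}^n\Big(U_Q^i\langle b,(\vartheta_i^Q)_Q\rangle+U_Q\langle b,R_i(\vartheta_i^Q)_Q\rangle\Big)=r_Q|Q|\beta_Q .
\end{equation}
This identity uses all $n$ Riesz transforms.

Fix a finite set of cubes $\mathcal A$. With one random sign for each level, put
\[
H=\sum_P\ep_{j(P)}u_P\varphi_P,\qquad g_i=\sum_{Q\in\mathcal A}\ep_{j(Q)-\kappa}\,c_Q(\vartheta_i^Q)_Q .
\]
By Lemma \ref{L:mol}, $\|H\|_X+\|g_i\|_Z\lesssim1$. Taking the expectation of $\sum_i\Lambda_i(H,g_i)$ yields
\[
\Big|\sum_{Q\in\mathcal A}\sum_{P\prec Q}u_Pc_Q\sum_{i=1}^n\Lambda_i\big(\varphi_P,(\vartheta_i^Q)_Q\big)\Big|\lesssim\bN .
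\]
Apply Lemma \ref{L:pair} to each term, reversing the roles of the cubes when $\ell(P)<\ell(Q)$. By \eqref{e:main}, the main terms with $\ell(P)\ge\ell(Q)$ add up to $\sum_{Q\in\mathcal A}|Q|\beta_Qc_Qr_Q$. Three kinds of terms remain.

\smallskip\noindent\emph{Terms containing $\tg$.} These total at most $C\,\Sm(\tg ac)\lesssim\bG\lesssim\bN$.

\smallskip\noindent\emph{Errors containing $\tb$, with $\ell(P)\ge\ell(Q)$.} Here $a_P\lesssim W_P\approx W_Q/K$. By \eqref{e:sep},
\[
\frac{\ell(Q)}{\ell(P)}\rho_P(x_Q)^{-12L}\lesssim K^{-\alpha}\Big(\frac{\ell(Q)}{\ell(P)}\Big)^{1/2}\rho_P(x_Q)^{-L}.
\]
The sum of the right side over such $P$ is $O(K^{-\alpha})$. By \eqref{e:tilde}, these errors total at most $CK^{-1-\alpha}\Sm(\beta cW)$.

\smallskip\noindent\emph{The other terms with $\ell(P)<\ell(Q)$.} Their total is at most $C\,\Sm(\tb aT)$, where
\[
T_P:=\sum_{Q\in\mathcal A:\ P\prec Q,\ \ell(Q)\ge\ell(P)}c_Q\,\rho_Q(x_P)^{-12L}.
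\]
Fix a real molecule $m$ that equals a positive multiple of $(1+|x|^2)^{-5L/2}$ for $|x|\ge1$. Its moments are made to vanish by a correction inside the unit ball. For large $K$ and the cubes occurring in $T_P$, \eqref{e:sep} gives
\[
\rho_Q(x_P)^{-12L}\lesssim K^{-14L\alpha}m_Q(x_P)\le K^{-3}m_Q(x_P).
\]
Put $f=\sum_{Q\in\mathcal A}\ep_{j(Q)-\kappa}\,c_Qm_Q$. By Lemma \ref{L:mol}, we have $|\widehat f|\lesssim c$ and
\[
K^3T_P\lesssim\E\Big[\ep_{j(P)}\sum_{Q\in\mathcal A,\ \ell(Q)\ge\ell(P)}\ep_{j(Q)-\kappa}\,c_Qm_Q(x_P)\Big]\lesssim\E|E_Pf|+c_P .
\]
Lemma \ref{L:para}, with $X$ and $Z$ exchanged, now gives $\Sm(\tb aT)\lesssim K^{-3}(\bP^*+\bG)$.

Letting $\mathcal A$ increase completes the proof.
\end{proof}

\subsection{The Lower Bound for the Paraproducts}
Assume $\bN<\infty$. It remains to show that $\bP+\bP^*\lesssim\bN$.

\smallskip\noindent\emph{Step 1: reduction to finite quantities.} Fix a cube $Q_0$, and let $d_Q=\delta(Q,Q_0)^{-2L}$. Since $d^{1/2}$ is an envelope, \eqref{e:diag} and Section \ref{ss:G} give $\Sm(\beta d)<\infty$. For $\eta>0$, replace $\|u\|_X$ by
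\[
\max\big(\|u\|_X,\ \eta\sup_Qu_Q/d_Q\big),
\]
and do the same for $Z$. The new norms are $2L$-admissible, and $\bN$ does not increase. On any given finitely supported sequence, they agree with the old norms once $\eta$ is small. So it suffices to prove the estimate for the new norms. We rename $2L$ as $L$.

A sequence of norm one is now dominated by the summable sequence $d/\eta$. Hence the associated sequences $Eh$, $\sigma$ and $w$ are bounded by $C/\eta$. It follows that $\bP$, $\bP^*$, $\Sm(\beta c\sigma)$ and $\Sm(\beta cw)$ are all finite.

\smallskip\noindent\emph{Step 2: the square function.} Let $a,c$ be envelopes of norm one, and take $W=\sigma$. Fix $Q$, and put $j=j(Q)-\kappa$. By the choice of $B$, the smallest ancestor $I$ of $Q$ with $\sigma_I<B^{j+1}$ has $\sigma_I\ge2B^j$. Subtracting the contribution of the ancestors with $\sigma_P<B^j$, we get
\[
\sum_{P\prec Q,\ P\supseteq Q}a_P^2\ge3B^{2j}\gtrsim K^{-2}\sigma_Q^2 .
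\]
Apply Lemma \ref{L:key} with $\varphi=\chi$, and with $u_P=\pm a_P$ on a finite set of cubes. Average over the signs, use Khintchine's inequality, and let the set increase. The result is
\[
K^{-1}\Sm(\beta c\sigma)\lesssim\bN+K^{-3}\bP^*+K^{-1-\alpha}\Sm(\beta c\sigma).
\]
For large $K$ the last term is absorbed, so
\begin{equation}\label{e:sigma}
\Sm(\beta c\sigma)\lesssim K\bN+K^{-2}\bP^* .
\end{equation}

\smallskip\noindent\emph{Step 3: the running maximum.} Let $h$ be a real finite wavelet sum with $|\widehat h|\le a$, and take $W=w$. Fix a smooth function $\theta\ge0$, supported in $(1,2)$, with integral one. Put $u_P=\theta(B^{-j(P)}w_P)\widehat h(P)$. Let $U_Q$ be the sum, over the components of $u$ and $\psi$, of the quantities in Lemma \ref{L:key}. We claim that
\begin{equation}\label{e:claim}
w_Q\lesssim K(|U_Q|+\sigma_Q).
\end{equation}

Fix $Q$ of side $2^{-k}$, and put $j=j(Q)-\kappa$ and $\Theta(r)=\theta(B^{-j}r)$. Until the claim is proved, $h_l$, $v_l$ and $w_l$ are evaluated at $x_Q$. Since $w_Q\approx KB^j$ and $v_k\approx\sigma_Q$, we may assume that $v_k\le B^j$. Now $\Theta(w_P)\neq0$ forces $P\prec Q$, so
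\[
U_Q=\sum_{\ell(P)\ge\ell(Q)}\Theta(w_P)\,\widehat h(P)\cdot\psi_P(x_Q).
\]
If $I\supseteq Q$ and $\ell(I)=\ell(P)=2^{-l}$, then \eqref{e:Lip} gives
\[
|\Theta(w_P)-\Theta(w_l)|\lesssim B^{-j}\rho_I(x_P)^{L+1}\tau_I .
\]
Using the decay of $\psi$ and the bound $\sum_{I\supseteq Q}a_I\tau_I\lesssim\sigma_Q^2$, we obtain
\[
U_Q=\sum_{l\le k}\Theta(w_l)(h_l-h_{l-1})+O(B^{-j}\sigma_Q^2).
\]
We have $\Theta(w_l)=0$ for $l=k$ and for all sufficiently negative $l$. Summation by parts therefore turns the last sum into
\[
-\sum_{l\le k}h_{l-1}\int_{w_{l-1}}^{w_l}\Theta'(r)\,dr .
\]
Only indices with $w_l>\max(w_{l-1},B^j)$ matter. For these $w_l>v_l$, so
\[
h_{l-1}\le w_{l-1}<w_l=h_l .
\]
We may thus replace $h_{l-1}$ by $r$ inside the integral. The total cost is at most $CB^{-j}\sum_{l\le k}|h_l-h_{l-1}|^2$, which is $O(B^{-j}\sigma_Q^2)$ by \eqref{e:Lip}. Since $-\int r\Theta'(r)\,dr=B^j$, we conclude that
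\[
U_Q=B^j+O(B^{-j}\sigma_Q^2).
\]
Hence either $U_Q\ge B^j/2$ or $\sigma_Q\gtrsim B^j$. This proves \eqref{e:claim}.

\smallskip\noindent\emph{Step 4: conclusion.} Combining \eqref{e:claim}, Lemma \ref{L:key} and \eqref{e:sigma} gives
\[
\Sm(\beta cw)\lesssim K^2\bN+K^{-1}\bP^*+K^{-\alpha}\Sm(\beta cw).
\]
Again the last term is absorbed for large $K$. By \eqref{e:Eh}, the positive part of $E_Qh$ is $O(w_Q)$. Apply this to the real and imaginary parts, with both signs, of an arbitrary finite wavelet sum. We obtain
\[
\bP\lesssim K^2\bN+K^{-1}\bP^* .
\]
By symmetry, $\bP^*\lesssim K^2\bN+K^{-1}\bP$. Add the two estimates and fix $K=K(n,L)$ large. Then $\bP+\bP^*\lesssim\bN$, which proves Theorems \ref{T:General} and \ref{T:Sobolev}. \qed

\subsection{Proof of Proposition \ref{P:Sharp}}
Write $x=(x',x_n)$, and let $i<n$. For a fixed frequency $\xi'\ne0$, let $m(\xi_n)$ be the symbol of $R_i$. Then $\int|m|^2\,d\xi_n\le\pi|\xi'|$. In the last frequency variable, $[b,R_i]|D|^{-1/2}$ has a kernel bounded by
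\[
C\,|\mathcal Fb_0(\xi_n-\eta_n)|\,\big(|m(\xi_n)|+|m(\eta_n)|\big)\,|\xi'|^{-1/2},
\]
where $\mathcal F$ is the Fourier transform. Its Hilbert--Schmidt norm is $O(\|b_0\|_2)$, uniformly in $\xi'$. So $[b,R_i]$ is bounded.

For $Q=Q'\times I$ we have $\beta_Q=|\widehat{b_0}(I)|$. Fix an interval $I$ for which this is non-zero. Take $\varphi\in\Sz(\R)$ with $\varphi(0)=1$, and put
\[
f_k=\frac1k\sum_{l=1}^k\varphi(2^{-l}\cdot).
\]
These functions are uniformly bounded and tend to $1$ locally uniformly. The spectra of the summands have bounded overlap, so $\|f_k\|_{\dot W^{1/2,2}}^2\lesssim1/k$.

Let $\Phi$ be a Schwartz function on $\R^{n-1}$ with compact spectrum and $\Phi\ge1$ on the unit ball. Put $h(x)=\Phi(x'/r)f_k(x_n)$. Take $k$ large, and then $r$ large. Then $\|h\|_{\dot W^{1/2,2}}^2\lesssim r^{n-1}/k$, while $|E_Qh|\ge\frac12$ for all $Q=Q'\times I$ with $Q'\subset B(0,r)$. Letting $k\to\infty$ gives $\bP=\infty$. By Theorem \ref{T:General}, $[b,R_n]$ is unbounded.

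Finally, $\gamma_Q\lesssim\ell(Q)^{-1/2}\|b_0\|_2$, so $\mathcal G<\infty$. For every cube $Q$, Bessel's inequality gives
\[
\sum_{P\subset Q}|P|\beta_P^2\le\ell(Q)^{n-1}\|b_0\|_2^2\approx\|b_0\|_2^2\,\capa(Q).
\]
This is the condition defining $\mathcal C$ on single cubes. It also implies $\sum_{P\subset Q}|P|\ell(P)\beta_P^2\le|Q|\,\|b_0\|_2^2$. Summing over disjoint cubes gives $\mathcal C^*\le\|b_0\|_2$. \qed

\end{document}
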